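# The two tails of $|\zeta(1+it)|$: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A. Granville and K. Soundararajan [7] determined how rarely $|\zeta(1+it)|$ is very large or very small, for $t\in[T,2T]$, almost as far as the values $e^\gamma\log_2T$ and $\pi^2/(6e^\gamma\log_2T)$. (Here $\log_2=\log\log$, and $\gamma$ is Euler's constant.) This note gives a short proof of their main result, Theorem 1 of [7], in its full range and with a smaller error term.

Write $\mu$ for Lebesgue measure on $[T,2T]$ divided by $T$, and put
$$
\Phi_T(\tau)=\mu\{|\zeta(1+it)|>e^\gamma\tau\},\qquad
\Psi_T(\tau)=\mu\Big\{|\zeta(1+it)|<\frac{\pi^2}{6e^\gamma\tau}\Big\}.
$$
With $I_0(u)=\frac1\pi\int_0^\pi e^{u\cos\theta}\,d\theta$ and $f=\log I_0$, set
$$
C=\int_0^2f(u)\frac{du}{u^2}+\int_2^\infty(f(u)-u)\frac{du}{u^2},\qquad C_1=C+1-\log2.
$$

**Theorem 1.** *If $T$ is large and $1\le\tau\le\log_2T-14$, then each of $\Phi_T(\tau)$ and $\Psi_T(\tau)$ equals*
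$$
\exp\Big(-\frac{2e^{\tau-C-1}}{\tau}\Big(1+O\Big(\frac1\tau+\exp\Big(-\frac{\log T}{e^{\tau+12}}\Big)\Big)\Big)\Big),
$$
*with an absolute implied constant.*

In [7] the range is $1\ll\tau\le\log_2T-20$ and the error is $O(\tau^{-1/2}+(e^\tau/\log T)^{1/2})$. Since $e^{-x}\le x^{-1/2}$, Theorem 1 contains that result.

The proof in [7] uses a zero-density estimate to pass to a short Euler product. It evaluates very high moments of this product by means of divisor sums, Rankin's trick, and an inclusion–exclusion induction over dyadic blocks of primes. It then interpolates and inverts the moments. Z. Dong [3] refined the same argument to expand $\log\Phi_T(\tau)$ in powers of $1/\tau$, so for $\Phi_T$ the replacement of $\tau^{-1/2}$ by $1/\tau$ is already in [3]. For $L(1,\chi_d)$, Dong and R. Wang [4] obtain the moments from a truncated Taylor expansion. They can keep the small Euler factors exactly because $\chi_d(p)$ takes only three values, which is not so for $p^{it}$.

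We need neither zero-density estimates nor moments of Euler products. Both bounds, for either tail, come from one weight, proportional to $\exp(\pm\sum_{p\le y}a_p\cos(t\log p))$. The choice $a_p=k/p$ would imitate $|\zeta(1+it)|^{\pm k}$, but the small primes then make the exponent too large to expand. Our main observation is that at these primes $k/p$ may be lowered to $(k/p)^{2/3}$. This still drives their Euler factors close to the extreme values, while the weight can now be averaged simply by Taylor's formula. The large primes are handled just to the right of the $1$-line, where all series converge absolutely.

The other ingredients are familiar. The exponential change of measure is Cramér's [2], and the weight plays the part of a resonator in the sense of Soundararajan [11]. Dong, Q. Yang, S. Zhao and G.-L. Zhou [5] use resonators to find the order of magnitude of $\log\Psi_T$ a little beyond our range. Treating the largest terms of a random sum separately is as in Montgomery and Odlyzko [8], and Taylor expansion of the exponential of a prime sum is used, for example, by Radziwiłł [10]. Lemma 2.2 is the usual saddle-point calculation (compare [6] and Lemma 3.1 of [4]), and Lemma 3.2 adapts the moment argument in §3 of [7] to an infinite sum. No result from these papers is assumed.

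## 2. Preliminaries

Two classical facts are taken for granted. The first is the elementary bound $\zeta'(\alpha+it)\ll\log^2t$ for $1\le\alpha\le2$ and $t\ge3$ (Theorem 13.4 of [1]). With
$$L=\log T,\qquad \sigma=1+L^{-3},$$
it gives
$$
\zeta(1+it)=\zeta(\sigma+it)+O(1/L)\qquad(T\le t\le2T).\tag{2.1}
$$
The second is the prime number theorem in the form $\pi(x)=\operatorname{li}(x)+O(x/\log^3x)$, together with Mertens' formula (Theorems 6.9 and 2.7 of [9]). Let $\delta=\pm1$, and put $c_1=e^\gamma$ and $c_{-1}=6e^\gamma/\pi^2$. Partial summation gives, for a constant $B$,
$$
\sum_{p\le x}\frac1p=\log_2x+B+O\Big(\frac1{\log^2x}\Big),\qquad
\prod_{p\le x}\Big(1-\frac\delta p\Big)^{-\delta}=c_\delta\log x+O\Big(\frac1{\log x}\Big),\tag{2.2}
$$
$$
\sum_{p\le x}p^{-2/3}\sim\frac{3x^{1/3}}{\log x},\qquad\sum_{p>x}p^{-2}\sim\frac1{x\log x}.\tag{2.3}
$$

From now on $k$ is a sufficiently large real number, $\lambda=\log k$, and $\eta$ satisfies
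$$
\frac1\lambda\le\eta\le\frac1{100},\qquad k\log\frac1\eta\le\frac L{200}.\tag{2.4}
$$
In particular $k\le L/900$. We split the primes at
$$z=\eta^3k\qquad\text{and}\qquad y=\eta^{-3}k,$$
so that $\log z\sim\log y\sim\lambda$. Implied constants are absolute. The symbols $o(1)$ and $\sim$ refer to $k\to\infty$, uniformly in $\eta$ and $T$ subject to (2.4).

**Lemma 2.1.** *For $u>0$ the functions $f'(u)$ and $f(u)/u$ are non-decreasing, and*
$$
\max(0,\,1-2u^{-1/2})\le f(u)/u\le f'(u)\le\min(1,u).
$$

*Proof.* The mean and variance of $\cos\theta$, for the probability density proportional to $e^{u\cos\theta}$, are $f'(u)$ and $f''(u)$. Hence $f(0)=f'(0)=0$, $f'\le1$ and $0\le f''\le1$. This gives everything except $f(u)\ge u-2\sqrt u$. For that, we use $1-\cos\theta\le\theta$ to get
$$
e^{-u}I_0(u)\ge\frac{1-e^{-\pi u}}{\pi u}\ge\frac1{1+\pi u}\ge e^{-2\sqrt u}.\qquad\square
$$

Define
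$$
V=\sum_{z<p\le y}\frac{f'(k/p)}p,\qquad H=kV-\sum_{z<p\le y}f(k/p).
$$

**Lemma 2.2.** *We have $|C_1|\le4$, and both*
$$
|\lambda(V+\log_2z-\log\lambda)-C_1|\qquad\text{and}\qquad|\lambda H/k-1|
$$
*are at most $\eta+O(1/\lambda)$.*

*Proof.* Let $g$ be either of the functions
$$g_1(u)=f'(u)-\mathbf 1_{u>1},\qquad g_2(u)=f'(u)-f(u)/u.$$
By Lemma 2.1, $g$ is a difference of two monotone functions with values in $[0,1]$, and $|g(u)|\le\min(u,2u^{-1/2})$. Partial summation with (2.2) gives
$$
\lambda\sum_{z<p\le y}\frac{g(k/p)}p
=\int_{\eta^3}^{\eta^{-3}}\frac{\lambda\,g(u)}{\lambda-\log u}\frac{du}u+O\Big(\frac1\lambda\Big)
=\int_{\eta^3}^{\eta^{-3}}g(u)\frac{du}u+O\Big(\frac1\lambda\Big).
$$
In the last step we used $\lambda/(\lambda-\log u)=1+O(|\log u|/\lambda)$ and the convergence of $\int_0^\infty|g(u)\log u|\,du/u$. Extending the last integral to $(0,\infty)$ changes it by at most $\eta^3+4\eta^{3/2}\le\eta$.

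For $g_2$ the left side is $\lambda H/k$, and the complete integral is $[f(u)/u]_0^\infty=1$. For $g_1$ the left side is $\lambda(V+\log_2z-\log\lambda)+O(1/\lambda)$ by (2.2). Integrating by parts, the complete integral is
$$
\lim_{U\to\infty}\Big(\frac{f(U)}U+\int_0^Uf(u)\frac{du}{u^2}-\log U\Big)=1+C-\log2=C_1.
$$
Finally $0\le g_1(u)\le u$ on $(0,1]$ and $-2u^{-1/2}\le g_1(u)\le0$ on $(1,\infty)$, so $-4\le C_1\le1$. $\square$

## 3. Reduction to a short sum over primes

The sign $\delta=1$ will correspond to $\Phi_T$, and $\delta=-1$ to $\Psi_T$. We write $\langle\,\cdot\,\rangle$ for the average with respect to $\mu$, and introduce the following functions of $t$:
$$
Z=\frac{|\zeta(\sigma+it)|^\delta}{c_\delta},\qquad x_p=\delta\cos(t\log p),
$$
$$
D=\sum_{p\le z}\frac{1-x_p}p,\qquad P=\sum_{z<p\le y}\frac{x_p}p,\qquad Q=\sum_{p>y}\frac1{p^{\sigma+it}}.
$$
Note that $D\ge0$.

**Lemma 3.1.** *For every $t$,*
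$$
-4D-|Q|-O(\lambda^{-2})\le\log Z-\log_2z-P\le|Q|+O(\lambda^{-2}).
$$

*Proof.* The Euler product gives $\log(c_\delta Z)=-\delta\sum_p\log|1-p^{-\sigma-it}|$. Replacing $\sigma$ by $1$ in the terms with $p\le y$ costs $\ll L^{-3}\sum_{p\le y}(\log p)/p\ll\lambda^{-2}$. The primes $p>z$ then contribute $P+\delta\operatorname{Re}Q+O(1/z)$, and $1/z\ll\lambda^{-2}$.

A prime $p\le z$ contributes $h_p(x_p)$, where
$$h_p(x)=-\frac\delta2\log\Big(1-\frac{2\delta x}p+\frac1{p^2}\Big).$$
On $[-1,1]$ we have $0<h_p'\le p^{-1}(1-1/p)^{-2}\le4/p$. Hence $0\le\sum_{p\le z}(h_p(1)-h_p(x_p))\le4D$. By (2.2), $\sum_{p\le z}h_p(1)=\log c_\delta+\log_2z+O(\lambda^{-2})$, and the lemma follows. $\square$

**Lemma 3.2.** *We have $\mu\{|Q|>\eta/\lambda\}\le e^{-3k/\lambda}$.*

*Proof.* Take $m=\lceil k/\lambda\rceil$ and write $Q^m=\sum_nb(n)n^{-\sigma-it}$. This series converges absolutely, and $0\le b(n)\le m!$. By (2.3), the diagonal terms in $\langle|Q|^{2m}\rangle$ total at most
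$$
m!\sum_n\frac{b(n)}{n^2}\le\Big(m\sum_{p>y}\frac1{p^2}\Big)^m\le\Big(\frac{2\eta^3}{\lambda^2}\Big)^m.
$$
Since $\log(1+h/n)\ge h/(n+h)\ge(h/(n+h))^\sigma$, the other terms total
$$
\ll\frac{m!^2}T\sum_{n,h\ge1}\frac1{n^\sigma(n+h)^\sigma\log(1+h/n)}\le\frac{m!^2}T\zeta(\sigma)^2\ll\frac{m^{2m}L^6}T.
$$
Now $(m\lambda/\eta)^{2m}\le(2k\lambda)^{2m}\le e^{3k}$, and $k\le L/900$. So Markov's inequality bounds the measure in question by
$$
(2\eta)^m+O(e^{3k}L^6/T)\le50^{-k/\lambda}+O(e^{-k})\le e^{-3k/\lambda}.\qquad\square
$$

## 4. Averages of an exponential weight

Our weight is
$$
W=\prod_{p\le y}\frac{e^{a_px_p}}{I_0(a_p)},\qquad\text{where}\qquad
a_p=\begin{cases}(k/p)^{2/3}&\text{if }p\le z,\\ k/p&\text{if }z<p\le y.\end{cases}
$$
By (2.3),
$$
\sum_{p\le z}a_p\le\frac{4\eta k}\lambda.\tag{4.1}
$$
The primes in $(z,y]$ contribute exactly $k(P-V)+H$ to $\log W$. Each $p\le z$ contributes at most $2a_p$ in absolute value. Thus (4.1) and Lemma 2.2 give, for every $t$,
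$$
\Big|\log W-k(P-V)-\frac k\lambda\Big|\le\frac k\lambda\Big(9\eta+O\Big(\frac1\lambda\Big)\Big).\tag{4.2}
$$

For a function of the $x_p$ with $p\le y$, let $\mathbb E$ denote its expectation when the angles $t\log p$ are replaced by independent uniform random angles.

**Lemma 4.1.** *If $G$ is a monomial of degree at most two in the $x_p$ with $p\le y$, then*
$$\langle GW\rangle=\mathbb E(GW)+O(e^{-k/\lambda}).$$

*Proof.* A monomial $M$ of degree $j$ is the mean of $2^j$ terms $\delta^j(r/r')^{it}$, with positive integers $r,r'\le y^j$. By unique factorization, the terms with $r=r'$ contribute $\mathbb E(M)$. In the others $|\log(r/r')|\ge y^{-j}$. Hence
$$
\langle M\rangle=\mathbb E(M)+O(y^j/T).\tag{4.3}
$$

Put $N=\lfloor L/(3\lambda)\rfloor$, so that $N\ge2k/\lambda$ and $y^{N+2}\le T^{1/2}$. By (4.1), (2.2) and (2.4),
$$
A:=\sum_{p\le y}a_p\le\frac{4\eta k}\lambda+\frac{k\log(y/z)}{\log z}+O\Big(\frac k{\lambda^2}\Big)\le\frac{7k}\lambda\log\frac1\eta\le\frac N6.
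$$
Let $S=\sum_{p\le y}a_px_p$. For all values of the angles $|S|\le A$, and so
$$
\Big|e^S-\sum_{j\le N}\frac{S^j}{j!}\Big|\le\sum_{j>N}\frac{A^j}{j!}\le e^{-N}e^{eA}\le e^{-N/2}.
$$
The polynomial $G\sum_{j\le N}S^j/j!$ has degree at most $N+2$. Its coefficients are non-negative, with sum at most $e^A\le T^{1/4}$. Applying (4.3) term by term, we find
$$
\langle Ge^S\rangle-\mathbb E(Ge^S)\ll e^{-N/2}+T^{-1/4}\ll e^{-k/\lambda}.
$$
It remains to divide by $\prod_{p\le y}I_0(a_p)\ge1$. $\square$

**Proposition 4.2.** *We have*
$$
\langle W\rangle=1+o(1),\qquad\langle DW\rangle\le\frac{9\eta}\lambda,\qquad\langle(P-V)^2W\rangle=o(\lambda^{-4}).
$$

*Proof.* In the random model $W$ is a probability density. Under it the $x_p$ are independent, with means $f'(a_p)$ and variances at most $1$. In particular $P$ has mean $V$, and
$$
\mathbb E(W)=1,\qquad\mathbb E((P-V)^2W)\le\sum_{p>z}\frac1{p^2}\ll\frac{\lambda^3}k.
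$$
By Lemma 2.1 and (4.1),
$$
\mathbb E(DW)=\sum_{p\le z}\frac{1-f'(a_p)}p\le\sum_{p\le z}\frac2{p\sqrt{a_p}}=\frac2k\sum_{p\le z}a_p\le\frac{8\eta}\lambda.
$$
Each of $1$, $D$ and $(P-V)^2$ is a polynomial of degree at most two in the $x_p$, and the absolute values of its coefficients sum to $O((\log\lambda)^2)$. By Lemma 4.1, passing from $\mathbb E$ to $\langle\,\cdot\,\rangle$ therefore costs $O(\lambda e^{-k/\lambda})=o(\lambda^{-4})$. This suffices, as $\eta/\lambda\ge\lambda^{-2}$. $\square$

## 5. Proof of Theorem 1

Let $F=\Phi_T$ if $\delta=1$, and $F=\Psi_T$ if $\delta=-1$.

**Proposition 5.1.** *There is an absolute constant $K>0$ such that, under (2.4) and with $\epsilon=102\eta+K/\lambda$,*
$$
F(\lambda+C_1+\epsilon)\le e^{-(1-\epsilon)k/\lambda}\qquad\text{and}\qquad F(\lambda+C_1-\epsilon)\ge e^{-(1+\epsilon)k/\lambda}.
$$

*Proof.* For $v\asymp\lambda$, changing $v$ by $1/\lambda$ changes the threshold $(c_\delta v)^\delta$ by $\gg\lambda^{-3}$. As $L\ge k$, this exceeds the error in (2.1). So, at the cost of increasing $K$ by $1$, it is enough to prove the two bounds with $\mu\{Z>v\}$ in place of $F(v)$.

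We begin with the upper bound. If $P\le V$ and $|Q|\le\eta/\lambda$, then Lemmas 3.1 and 2.2 give
$$
Z\le\lambda\exp\Big(\frac{C_1+2\eta}\lambda+O(\lambda^{-2})\Big)=\lambda+C_1+2\eta+O(1/\lambda).
$$
If $P>V$, then $\log W\ge(1-9\eta-O(1/\lambda))k/\lambda$ by (4.2). Since $\langle W\rangle\le2$, Markov's inequality and Lemma 3.2 show, for $K$ large enough, that
$$
\mu\{Z>\lambda+C_1+\epsilon\}\le2e^{-(1-9\eta-O(1/\lambda))k/\lambda}+e^{-3k/\lambda}\le e^{-(1-\epsilon)k/\lambda}.
$$

For the lower bound, let $\mathcal E$ be the set of $t\in[T,2T]$ where $D\le25\eta/\lambda$ and $|P-V|\le\lambda^{-2}$. By Proposition 4.2,
$$
\langle\mathbf 1_{\mathcal E}W\rangle\ge\langle W\rangle-\frac\lambda{25\eta}\langle DW\rangle-\lambda^4\langle(P-V)^2W\rangle\ge1-\frac9{25}-o(1)\ge\frac12.
$$
On $\mathcal E$ we have $\log W\le(1+9\eta+O(1/\lambda))k/\lambda$ by (4.2). Therefore
$$
\mu(\mathcal E)\ge\tfrac12e^{-(1+9\eta+O(1/\lambda))k/\lambda}.
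$$
This exceeds $2e^{-3k/\lambda}$, so by Lemma 3.2 we have $|Q|\le\eta/\lambda$ on at least half of $\mathcal E$. There Lemmas 3.1 and 2.2 give
$$
Z\ge\lambda\exp\Big(\frac{C_1-102\eta}\lambda-O(\lambda^{-2})\Big)\ge\lambda+C_1-102\eta-O(1/\lambda).
$$
For $K$ large enough this proves the second bound. $\square$

*Proof of Theorem 1.* Suppose first that $\tau_0\le\tau\le\log_2T-14$, where $\tau_0$ is a large absolute constant. Put
$$
\eta=\max\Big(\frac2\tau,\ \exp\Big(-\frac L{e^{\tau+12}}\Big)\Big),\qquad\Delta=102\eta+\frac{2K}\tau.
$$
Since $L/e^{\tau+12}\ge e^2$, we have $\eta\le1/100$ and $\Delta\le2$. Define $k_\pm=e^{\lambda_\pm}$ by
$$\lambda_\pm=\tau-C_1\pm\Delta.$$
As $|C_1|\le4$, we have $|\lambda_\pm-\tau|\le6$. Thus $\eta\ge1/\lambda_\pm$, and
$$
k_\pm\log\frac1\eta\le e^{\tau+6}\frac L{e^{\tau+12}}<\frac L{200}.
$$
So (2.4) holds for both $k_-$ and $k_+$, and in each case $\epsilon\le\Delta$. Since $F$ is non-increasing, Proposition 5.1 gives
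$$
(1-\Delta)\frac{k_-}{\lambda_-}\le-\log F(\tau)\le(1+\Delta)\frac{k_+}{\lambda_+}.
$$
Now $\Delta\ll\eta$ and $1/\tau\le\eta$, so both outer expressions equal
$$
\frac{e^{\tau-C_1}}\tau(1+O(\eta))=\frac{2e^{\tau-C-1}}\tau(1+O(\eta)),
$$
as required.

For $1\le\tau<\tau_0$ the theorem asserts only that $\log F(\tau)$ is bounded. This follows from $1\ge F(\tau)\ge F(\tau_0)\gg1$. $\square$
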